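\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Mthm}{Main Theorem}
\newtheorem*{Mcor}{Corollary}

\def\C{\mathbb{C}} \def\T{\mathbb{T}}
\def\Bc{\mathcal{B}} \def\Cc{\mathcal{C}} \def\Fc{\mathcal{F}}
\def\Oc{\mathcal{O}} \def\Pc{\mathcal{P}} \def\Rc{\mathcal{R}}
\def\Uc{\mathcal{U}} \def\Vc{\mathcal{V}} \def\Xc{\mathcal{X}}
\def\Zc{\mathcal{Z}} \def\jb{\mathbf{j}}
\def\sm{\setminus} \def\ol{\overline} \def\d{\partial}
\def\eps{\varepsilon} \def\ta{\theta} \def\al{\alpha} \def\la{\lambda}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}

\title[Core parts of cubic slices]
{Modeling core parts of cubic slices for all irrational rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cubic polynomials with a fixed point of multiplier $e^{2\pi i\ta}$ form a one-dimensional slice.
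Its central part consists of limits of hyperbolic polynomials with Jordan curve Julia sets.
For $\ta$ of bounded type, the central part is known to be a copy of the quadratic filled Julia set, with the Siegel disk removed and its boundary folded to an arc.
We construct a continuous projection of the central part onto a model of this kind for every irrational $\ta$, the Cremer case included.
The projection is a homeomorphism over the complement of the arc.
In particular, the central part fails to be locally connected whenever the quadratic Julia set does.
\end{abstract}

\maketitle

\section{Introduction}

Fix an irrational $\ta$ and set $\la=e^{2\pi i\ta}$.
Linear conjugacy classes of cubic polynomials $\la z+\cdots$ form a complex line $\C_\la$.
Its \emph{central part} $\Pc_\la$ consists of the classes in the closure of the principal hyperbolic component.
One expects $\Pc_\la$ to resemble the filled Julia set $K(Q)$ of $Q(z)=\la z(1-z/2)$, because the position of the free critical point can be transferred to the plane of $Q$.
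For attracting multipliers, see \cite{PT,Ro07}.

Suppose first that $J(Q)$ is locally connected.
This holds for $\ta$ of bounded type \cite{Pe}, and in fact for almost every $\ta$ \cite{PZ}.
Then $Q$ has a Jordan Siegel disk $\Delta$ whose boundary contains the critical point $1$.
Remove $\Delta$ from $K(Q)$, and identify points of $\d\Delta$ whose internal angles, measured from $1$, are opposite.
The result is the model $\tilde K(Q)$.
It consists of a \emph{central arc} $[0,\frac12]$ and a null sequence of limbs $L_0,L_1,\dots$.
The limb $L_j$ is attached at $\|j\ta\|$, where $\|\cdot\|$ is the distance to the nearest integer.

For $\ta$ of bounded type, Blokh, Oversteegen, Shepelevtseva and Timorin \cite{BOST} constructed a continuous map $\Pc_\la\to\tilde K(Q)$, and Yang and Zhang \cite{YZ} obtained a homeomorphism.
Rigidity in higher degrees is treated in \cite{DY}, and finer geometry of the slice in \cite{WY,FS}.
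All these results assume bounded type, where Siegel disks are quasidisks.

If $J(Q)$ is not locally connected, the role of $\ol\Delta$ passes to the \emph{Mother Hedgehog} $H$ of Dudko and Lyubich \cite{DLy}.
Its iterated pullbacks are called \emph{hoglets}.
In this case we remove from $K(Q)$ a \emph{core} formed by $H$, the hoglets attached to $H$, and certain ghost points, should any exist (see Section \ref{ss:quad}).
What remains splits into limbs $L_j$.
We compactify each $L_j$ by one point and attach it at $\|j\ta\|\in[0,\frac12]$, again as a null sequence.
This defines $\tilde K(Q)$ for all irrational $\ta$.
The limbs carry the topology of $K(Q)$ itself, not that of a combinatorial quotient.

\begin{Mthm}
For every irrational $\ta$, there is a continuous surjection $\Phi_\la:\Pc_\la\to\tilde K(Q)$ that is a homeomorphism over the complement of the central arc.
It records the position of the free critical point.
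For $\ta$ of bounded type, it coincides with the map of \cite{BOST}.
\end{Mthm}

\begin{Mcor}
If $J(Q)$ is not locally connected, for instance if $\ta$ is not a Brjuno number, then $\Pc_\la$ is not locally connected.
\end{Mcor}

The strongest conceivable statement is that $\Phi_\la$ is a homeomorphism, with only $H$ removed from $K(Q)$.
We do not prove this.
The fibers over the central arc are left undescribed, and in the non-locally connected case the hoglets attached to $H$ are collapsed.

We obtain $\Phi_\la$ as a limit of bounded type models.
The analytic input consists of the a priori bounds of Dudko, Luo and Zhang \cite{DLZ} and of Dudko and Lim \cite{DLi}.
Several methods are borrowed.
Puzzles made of bubbles come from \cite{Pe}, and the transfer of Julia sets by holomorphic motions from \cite{BH}.
The external circle map of a hedgehog is due to P\'erez-Marco \cite{PM}.
The use of the maximum principle to pass from Zakeri polynomials to all others follows Shishikura, cf.\ \cite{BCR}.
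Recurrent critical points are handled by the argument of Yoccoz.

\section{Background and a precise form of the Main Theorem}

\subsection{The quadratic plane}\label{ss:quad}
Set $\T=\mathbb R/\mathbb Z$.
Write $G$ for the Green function of $Q$, write $R_t$ for its external rays, and $z_t$ for the landing point of $R_t$ when it exists.

Angle doubling has a unique minimal Cantor set $\Sigma$ of rotation number $\ta$ \cite{BS}.
Its gaps are arcs $I_j$ of length $2^{-j-1}$, and $I_{j+1}$ is mapped onto $I_j$.
They depend continuously on the irrational $\ta$.
An \emph{address} is a sequence $\jb=(j_1,\dots,j_d)$ of nonnegative integers.
It has \emph{depth} $d$, \emph{generation} $\sum(j_i+1)$, and \emph{parent} $(j_1,\dots,j_{d-1})$.
Objects of depth one are \emph{primary}, and those of depth two are \emph{secondary}.
Let $I_\jb\subset I_{j_1}$ be the arc mapped onto $I_{(j_2,\dots,j_d)}$ by $j_1+1$ doublings.
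Every angle that never falls into $\Sigma$, in particular every rational angle, has an infinite address.
Let $\Sigma_2$ be the closed set of angles that lie in no arc of depth three.

If $J(Q)$ is locally connected, the iterated pullbacks of $\Delta$ are the \emph{bubbles} $B_\jb$.
The bubble $B_\jb$ is attached to its parent at its \emph{root}, where the two rays bounding $I_\jb$ land.
The \emph{legal arc} $[x,y]\subset K(Q)$ is the arc from $x$ to $y$ that crosses bubbles along internal rays.
For strictly preperiodic $s$, we call $S_s=[0,z_s]\cup R_s$ a \emph{Siegel ray}.
Following external rays and legal arcs gives a continuous retraction $\rho_B:\C\sm B\to\d B\cong\T$, for $B=\Delta$ and for every bubble $B$.

A \emph{Mother Hedgehog} of a polynomial is a full continuum that contains $0$, is mapped homeomorphically onto itself, and has a critical point on its boundary.
The hoglets of $Q$ are $H$, the set $H_0=2-H$, and the components of the iterated preimages of $H_0$.
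They are labeled by addresses as bubbles are, see Lemma \ref{l:hog}.
A \emph{ghost point} is a point that lies in the impression of an angle from $\Sigma_2$ but in no hoglet.
Let $C_1$ be the closure of the union of $H$, the primary hoglets, and the ghost points.
The \emph{core} is
$$
C=\ol\Delta\ \text{ if $J(Q)$ is locally connected},\qquad C=C_1\ \text{ otherwise}.
$$
The limb $L_j$ consists of those points of $K(Q)\sm C$ that lie in a hoglet whose address starts with $j$, or lie in no hoglet and in the impression of an angle from $I_j$.
Write $*$ for the class of $C$ in the quotient $\C/C$.
Then
$$
\tilde K(Q)=\big(\{*\}\times[0,\tfrac12]\big)\cup\bigcup_{j\ge0}L_j\times\{\|j\ta\|\}\ \subset\ (\C/C)\times[0,\tfrac12].
$$

\subsection{The cubic slice}
Following \cite{Za}, we use the family
$$
P_c(z)=\la z\Big(1-\frac12\Big(1+\frac1c\Big)z+\frac{z^2}{3c}\Big)
$$
with critical points $1$ and $c$.
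Here $P_\infty=Q$, and $\C_\la$ is the quotient of $\C^*$ by $c\sim1/c$.
Let $\Cc\subset\C^*$ be the connectedness locus, and let $\Pc\subset\Cc$ be the preimage of $\Pc_\la$.
Both lie in an annulus independent of $\ta$.

Call $c$ \emph{escaping} if the critical point $c$ escapes.
Then two dynamic rays crash into $c$, and their angles bound an open arc of length $1/3$.
Consider the set of angles whose tripling orbits avoid this arc.
There is a unique monotone map $m_c:\T\to\T$ that is constant on the gaps of this set and semi-conjugates tripling on it to doubling.
Let $t(c)$ be the value of $m_c$ on the arc.
With $G_c$ the Green function of $P_c$, define $F(c)$ by
\begin{equation}\label{e:F}
F(c)\in R_{t(c)},\qquad G(F(c))=G_c(c)^\kappa,\qquad \kappa=\log2/\log3 .
\end{equation}

\begin{thm}[\cite{BH,BOT}]\label{t:wakes}
The function $t(c)$ is continuous.
Its level set over a non-periodic angle $t$ is a parameter ray $\Rc_t$.
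Its level set over a periodic angle is a sector, whose two sides land at a common \emph{root} and bound a \emph{wake}.
Throughout the wake, the two periodic dynamic rays bounding $m_c^{-1}(t)$ land at a common repelling point.
A parameter of $\Cc$ has a repelling periodic cutpoint in its Julia set only if it lies in a wake or in its image under $c\mapsto1/c$.
The set $\Pc$ is disjoint from all wakes.
\end{thm}

In a wake of period $p$, the orbit of this pair of rays separates each of the points $c,P_c(c),\dots,P_c^p(c)$ from $0$.
Indeed, the critical value lies in the sector following the critical one \cite{GM}, and the remaining sectors map forward univalently.

For bounded type, the parameters with both critical points on the Siegel boundary form a Jordan curve $\Zc$, the \emph{Zakeri curve} \cite{Za}.
Let $\Oc$ be its complementary component in the sphere that contains $\infty$.
Over $\Oc$, the point $1$ lies on the boundary of the Siegel disk $\Delta(c)$, and there is an equivariant holomorphic motion $\iota_c:\ol\Delta\to\ol{\Delta(c)}$, conformal in $\Delta$.

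Legal arcs from $0$ are defined for $P_c$ as well, as long as no forward image of the arc is separated by $c$.
Matching them with those of $Q$ gives a continuous semi-conjugacy $\eta_c$ from an invariant continuum to $K(Q)$.
For $c\in\Pc\cap\ol\Oc$, this continuum contains $c$, and $\eta_c$ is monotone if $c\in J(P_c)$, see \cite{BOST}.
The homeomorphism of \cite{YZ} also records the position of the free critical orbit in the tree of bubbles.
We use it in the following form.

\begin{thm}[\cite{BOST,YZ}]\label{t:bt}
Let $\ta$ be of bounded type.
Every point of $\Cc\cap\ol\Oc$ lies in $\Pc$ or in a wake.
The map $F(c)=\eta_c(c)$ is a homeomorphism of $\Pc\cap\ol\Oc$ onto $K(Q)\sm\Delta$ that takes $\Zc$ to $\d\Delta$.
If $F(c)$ lies in a closed bubble or is strictly preperiodic, then the legal arc matching $[0,F(c)]$ ends at $c$.
\end{thm}

In particular,
\begin{equation}\label{e:cap}
P_c^g(c)=\iota_c(Q^g(F(c)))
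\end{equation}
if $F(c)$ is in a closed bubble of generation $g$.
Thus $F^{-1}$ is holomorphic on bubbles.
Extend $F$ to $\ol\Oc\sm\{\infty\}$ by \eqref{e:F}, and by the constant $z_t$ on the part of $\Cc$ in the wake of angle $t$.

\begin{lem}\label{l:mono}
For $\ta$ of bounded type, $F:\ol\Oc\sm\{\infty\}\to\C\sm\Delta$ is a continuous proper surjection.
Preimages of connected sets are connected.
\end{lem}

\begin{proof}
Let $s$ be strictly preperiodic and $F(c)=z_s$.
Then $c$ is eventually mapped to a repelling cycle, and $\Rc_s$ lands at $c$ by the usual argument for Misiurewicz points \cite{DH1}.
Consider a curve made of two such rays of $Q$ and an arc in $K(Q)$.
The map $F^{-1}$ embeds its part outside $\Delta$.
Every point off the curve can be joined to a third strictly preperiodic ray, either within $K(Q)$ or within its complement, without meeting the curve.
Hence the two sides of the curve correspond under $F$ to the two sides of its preimage.
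These sides and the sublevel sets of $G$ generate the topology at points of $J(Q)$, so $F$ is continuous.
It is proper and has connected fibers, which gives the last claim.
\end{proof}

\subsection{A priori bounds}
Call $\ta$ \emph{eventually golden} if all but finitely many of its partial quotients equal $1$.
The constants $K$ below are absolute.

\begin{thm}[{\cite[Theorem A]{DLZ}}]\label{t:DLZ}
If $\ta$ is eventually golden and $c\in\Zc$, then $\ol{\Delta(c)}$ lies in a closed $K$-quasidisk on which $P_c$ is injective.
A limit of such polynomials with irrational rotation number has a unique Mother Hedgehog.
It is the Hausdorff limit of the closed Siegel disks.
\end{thm}

\begin{thm}[\cite{DLy}, {\cite[Theorem A]{DLi}}]\label{t:DLi}
The set $H$ is the limit of the closed Siegel disks of eventually golden quadratic polynomials tending to $Q$.
For bounded type, a bubble of generation $g$ lies in a $K$-quasidisk on whose interior $Q^{g-1}$ is injective and omits $\Delta$.
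\end{thm}

We can now state our result in detail.

\begin{thm}\label{t:main}
For every irrational $\ta$, there are continuous maps $F:\C^*\to\C/C$ and $\al:\C^*\to\T$, with $F(1/c)=F(c)$ and $\al(1/c)=-\al(c)$, such that:
\begin{enumerate}
\item $F$ is given by \eqref{e:F} on escaping parameters;
\item each $w\in L_j$ is the $F$-image of exactly one pair $\{c,1/c\}\subset\Pc$, and $\al(c)=\pm j\ta$;
\item $\al$ maps $\Pc\cap F^{-1}(*)$ onto $\T$.
\end{enumerate}
\end{thm}

Formula \eqref{e:cap} will also persist, with hoglets in place of bubbles.
The Main Theorem follows with $\Phi_\la=(F,\|\al\|)$, since $\Pc_\la$ is compact.

\subsection*{Plan of the paper}
Section \ref{s:bub} describes limits of bubbles and Siegel rays in both planes.
Section \ref{s:angle} constructs $\al$.
Section \ref{s:stab} shows that large parts of the plane of $Q$ persist, with uniform control, in cubic dynamical planes.
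Section \ref{s:par} constructs $F$ and studies its fibers.

\section{Limits of bubbles}\label{s:bub}

Choose eventually golden $\ta_n\to\ta$.
If $Q$ has a Siegel disk, choose them so that the conformal radii of the Siegel disks converge \cite{ABC}.
Then each compact subset of a bubble of $Q$ eventually lies in the corresponding bubble of $Q_n$.
Objects associated with $\ta_n$ carry the subscript $n$.
Passing to a subsequence, we assume that the countably many sequences of sets used below converge in the Hausdorff sense.

Set $\Zc=\lim\Zc_n$.
This is a continuum in $\Pc$, because $\lim\Pc_n\subset\Pc$.
Let $\Oc$ be the component of its complement that contains $\infty$.
Let $H(a)$ be the set of all limits of points of $\Delta_n(c_n)$ with $c_n\to a$.
Finally, put
$$
H_\jb=\lim B_{\jb,n},\qquad \Bc_{\jb,n}=F_n^{-1}(B_{\jb,n}),\qquad \Bc_\jb=\lim\Bc_{\jb,n}.
$$

\subsection{Hedgehogs and hoglets}

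\begin{lem}\label{l:H}
The set $H(a)$ is a forward invariant continuum on which $P_a$ is injective.
For $a\in\Zc$, it is the Mother Hedgehog and contains both critical points.
Over $\Oc$, the motions $\iota_{n,c}$ converge to an equivariant holomorphic motion $\iota_c:H\to H(c)$.
\end{lem}

\begin{proof}
Let $a\in\Zc$, and let $M$ be the Mother Hedgehog of $P_a$.
By Theorem \ref{t:DLZ}, we have $M\subset H(a)$.
Conversely, let $z=\lim z_n$ with $z_n\in\Delta_n(c_n)$ and $c_n\to a$.
By symmetry, assume that $c_n\in\ol\Oc_n$.
For a polynomial $p$, the functions $c\mapsto p(P_{n,c}^k(1))$ are holomorphic near $\ol\Oc_n$.
Uniformly in $k$ and large $n$, they are bounded on $\Zc_n$, and bounded by $\max_M|p|+\eps$ on the part of $\Zc_n$ near $a$.
By Beurling's estimate, the harmonic measure of the rest of $\Zc_n$, seen from $c_n$, tends to $0$.
The orbit of $1$ is dense in the Siegel boundary, so $|p(z)|\le\max_M|p|$.
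As $M$ is full, $z\in M$.

Now let $\Vc$ be a component of the complement of $\Zc$.
We may assume that its compact subsets eventually lie in $\Oc_n$.
The functions $c\mapsto\iota_{n,c}(x)$ are uniformly bounded.
Hence every point of $H(a)$, $a\in\Vc$, is the value at $a$ of a limit function $z(c)\in H(c)$ holomorphic on $\Vc$.
By Hurwitz's theorem, two limit functions agree everywhere or nowhere.
For $\Vc=\Oc$, this gives the motion.
If $P_a(z(a))=P_a(z'(a))$, then for the same reason $P_c(z(c))\equiv P_c(z'(c))$.
Injectivity over $\Zc$ forces $z-z'\to0$ at $\d\Vc$, so $z\equiv z'$.
\end{proof}

\begin{lem}\label{l:crit}
If $z\in H(a)$ is a limit of points of $P_{n,c_n}^{-1}(\Delta_n(c_n))\sm\Delta_n(c_n)$ with $c_n\to a$, then $z$ is critical.
The set $H(a)$ contains no attracting or repelling cycle.
\end{lem}

\begin{proof}
Each of the approximating points has the same image as some other point, which lies in the Siegel disk.
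By injectivity on $H(a)$, these other points also tend to $z$.
So $z$ is critical.

An attracting basin persists under perturbation, so it misses $H(a)$.
Near a repelling cycle in $H(a)$, the local inverse branches would preserve $\Delta_n(c_n)$, by the first claim.
A backward orbit of the irrational rotation would then converge to a repelling cycle, which is absurd.
\end{proof}

\begin{lem}\label{l:count}
Let $a\in\Bc_\jb$, where $\jb$ has generation $g$.
Then $P_a^g(a)\in H(a)$.
If $P_a^{g-1}(a)\in H(a)$, then $P_a^{g-1}(a)=1$.
Consequently, each parameter lies in only finitely many of the sets $\Bc_\jb$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{e:cap}.
If $P_a^{g-1}(a)\in H(a)$, then this point is critical by Lemma \ref{l:crit}.
For $g>1$ it cannot be $a$, since no critical point in $H(a)$ is periodic.
For $g=1$, a double preimage of the critical value merges with the preimage in the Siegel disk, so $a=1$.
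Thus $g$ is either the time at which the orbit of $a$ enters $H(a)$, or one more than the unique time at which it hits $1$.
\end{proof}

\begin{lem}\label{l:hog}
Let $a_n=\infty$, or let $a_n=F_n^{-1}(z_{s,n})$ with $s$ strictly preperiodic.
Set $a=\lim a_n$.
In the second case, $a\notin\Zc$, and $a$ is eventually mapped to a repelling cycle, with the preperiod and period of $s$.
In both cases, $P_a^g$ is injective on the limit $H_\jb(a)$ of the bubbles of $P_{n,a_n}$ with address $\jb$, where $g$ is the generation of $\jb$.
This limit meets $H(a)$ only if $\jb$ is primary, and then only at the root.
\end{lem}

\begin{proof}
In the second case, $a$ is eventually mapped to a cycle that is a limit of repelling cycles and differs from $\{0\}$.
Only one critical orbit is infinite, so this cycle is repelling by the refined Fatou--Shishikura inequality \cite{Ep}.
Hence the period and preperiod survive in the limit.
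By Lemma \ref{l:crit}, the orbit of $a$ avoids $H(a)$, so $a\notin\Zc$.

In both cases, $P_a$ is a double cover from a disk containing $H(a)$ onto a small Jordan neighborhood of the hull of $H(a)$.
Its deck involution takes $H(a)$ to $H_0(a)$, which gives injectivity for $g=1$.
Suppose that injectivity holds for $\jb$.
By Lemma \ref{l:crit}, a point of $H_\jb(a)\cap H(a)$ is mapped to $1$ by $P_a^{g-1}$, so it is the root.
Thus $H_\jb(a)$ contains no critical value.
Neither does its hull, as the critical values lie in the Julia set.
The pullbacks of $H_\jb(a)$ are therefore univalent, and injectivity follows by induction.
Finally, if the root of a non-primary $H_\jb(a)$ were in $H(a)$, it would also be the root of the parent, and $1$ would be periodic.
\end{proof}

For $a=\infty$, we see that the sets $H_\jb$ are the hoglets other than $H$.
Distinct hoglets of equal generation are disjoint.
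A common point of hoglets of generations $g<g'$ is the root of the second one, as one sees by applying $Q^{g'-1}$.
Hence \emph{two hoglets meet only if one is the parent of the other}.

\subsection{Limits of Siegel rays}

\begin{prop}\label{p:rays}
Let $s$ be strictly preperiodic, and put $a_s=\lim F_n^{-1}(z_{s,n})$.
Then
$$
\lim S_{s,n}\subset\ol{R_s}\cup H\cup\bigcup_{I_\jb\ni s}H_\jb,\qquad
\lim F_n^{-1}(S_{s,n})\subset\Rc_s\cup\{a_s\}\cup\bigcup_{I_\jb\ni s}\Bc_\jb .
$$
More precisely, the parts lying in bubbles of depth $>d$, or at positive potential $<1/d$, shrink to $z_s$ and $a_s$ as $d,n\to\infty$.
A given point equals $z_s$ or $a_s$ for only finitely many $s$.
\end{prop}

\begin{proof}
Let $u=2^ks$ have period $p$, and let $a$ be $\infty$ or $a_s$.
The addresses of $s$ and $u$ do not depend on $n$, for large $n$.
Apart from its beginning, the chain of the sets $H_\jb(a)$ with $u\in I_\jb$ splits into connected blocks $T_1,T_2,\dots$ such that $P_a^p(T_{i+1})=T_i$.
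By Lemma \ref{l:hog}, the set $T_1\cup T_2$ has a Jordan neighborhood disjoint from the closure of the postcritical set.
This neighborhood meets the Julia set, so its pullbacks shrink.
Hence the blocks converge to a point $z$ fixed by $P_a^p$.
A backward invariant curve lands at $z$, so $z$ is repelling by the Snail Lemma.

For large $i$, the block $T_i$ lies in a small linearizing disk around $z$.
For large $n$ and $c$ near $a$, so does its continuation for $P_{n,c}$.
The later blocks are its images under a uniform contraction, so they converge uniformly to the continuation $z_n(c)$ of $z$.
The corresponding periodic external ray of $P_a$ lands at a repelling point.
It is therefore stable \cite[Lemma B.1]{GM}, and lands uniformly at $z_n(c)$.
For $a=\infty$, we finish by pulling back under $Q^k$.

For $a=a_s$, take a small circle around $a$ on which $P_c^k(c)$ differs from the continuation of $z$.
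The parameter tail in question is connected and contains $F_n^{-1}(z_{s,n})$.
As long as it stays in the disk bounded by the circle, $P_{n,c}^k(c)$ lies on the continued dynamical tail, hence close to $z_n(c)$.
So the tail cannot reach the circle.
The last claim holds because $z_s$ and $a_s$ determine the period and preperiod of $s$.
\end{proof}

For an arc $I=(s,s')$ with strictly preperiodic endpoints, let $Y_n$ be the \emph{wedge} bounded by $R_{s,n}\cup[z_{s,n},z_{s',n}]\cup R_{s',n}$ that contains the rays with angles in $I$.

\begin{lem}\label{l:angle}
Suppose that $w$ lies in the impression of $t$ and in no hoglet.
If $t\notin\ol I$, then $w\notin\lim Y_n$.
If $t\in I$, then $w\notin\lim(\C\sm Y_n)$.
In particular, $w$ determines $t$.
\end{lem}

\begin{proof}
Separate $t$ from $\ol I$, or from $\T\sm I$, by two strictly preperiodic angles whose rays do not land at $w$.
By Proposition \ref{p:rays}, their Siegel rays stay away from a disk around $w$.
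This disk lies on the side of $t$.
\end{proof}

\subsection{A separation property}

\begin{lem}\label{l:sep}
Let $B_n$ be $\Delta_n$ or a bubble with a fixed address.
Let $\Xc_n\subset\ol\Oc_n\sm F_n^{-1}(B_n)$ be connected sets that shrink to a point $a$, possibly along a subsequence.
Then the oscillation of $\rho_{B_n}\circ F_n$ on $\Xc_n$ tends to $0$.
\end{lem}

\begin{proof}
Otherwise, infinitely many of the images contain a common open arc of $\T$.
Infinitely many children of $B_n$ have roots whose limiting angles are in this arc.
For each of them, choose a Siegel ray through it, and keep the part beyond $B_n$.
Any two of these curves separate $\C\sm B_n$, and $F_n(\Xc_n)$ must meet one of the two.
So $a$ belongs to the limits of infinitely many of their $F_n$-preimages.
This contradicts Lemma \ref{l:count} and Proposition \ref{p:rays}.
\end{proof}

\begin{lem}\label{l:inO}
If $\jb$ is not primary, then $\Bc_\jb\subset\Oc$.
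\end{lem}

\begin{proof}
Let $\jb$ start with $j$ and have generation $g>j+1$.
Suppose that $a\in\Bc_\jb\cap\Zc$.
By Lemmas \ref{l:H} and \ref{l:count}, we have $P_a^{g-1}(a)=1$.
Then $a\notin\Bc_j$, since otherwise $P_a^j(a)=1$ as well.
Near $a$, join $\Bc_{\jb,n}$ to $\Zc_n$ by a short segment in $\ol\Oc_n$.
Along it, $\rho_{B_{j,n}}\circ F_n$ moves from a fixed secondary root to the primary root.
This contradicts Lemma \ref{l:sep}.

By Proposition \ref{p:rays}, the continuum $\Bc_\jb$ is joined to $\infty$ by deeper sets of the same kind and a closed ray $\Rc_s\cup\{a_s\}$.
None of these meets $\Zc$.
\end{proof}

\section{The angle map $\al$}\label{s:angle}

Set $\al_n=\rho_{\Delta_n}\circ F_n$ on $\ol\Oc_n$, and $\al_n(1/c)=-\al_n(c)$.
On $\Zc_n$, this is the internal angle from $1$ to $c$.
Thus $\al_n$ is well defined and continuous on $\C^*$.

\begin{lem}\label{l:fin}
For $a\in\Zc$, only finitely many angles occur as subsequential limits of $\al_n(c_n)$ with $c_n\in\Zc_n$ and $c_n\to a$.
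\end{lem}

\begin{proof}
Write $D_n=\ol{\Delta_n(c_n)}$ and $P_n=P_{n,c_n}$.
By Theorem \ref{t:DLZ}, we have $D_n\to H(a)$.
So the exterior Riemann maps $\psi_n$ converge to the exterior Riemann map $\psi$ of $H(a)$.
By Beurling's estimate, a short arc outside $D_n$ that ends on $D_n$ has a uniformly short $\psi_n$-preimage.

The circle homeomorphisms $g_n=\psi_n^{-1}\circ P_n\circ\psi_n$ are $3$-Lipschitz.
Indeed, the harmonic measure of the image of an arc is three times the harmonic measure of that arc relative to $P_n^{-1}(D_n)\supset D_n$.
Let $g$ be a limit of the $g_n$.
For almost every $\zeta$, the radial limit $\psi(\zeta)$ exists and is not critical.
Near it, $P_n^{-1}(D_n)=D_n$ by Lemma \ref{l:crit}.
Join $\psi(r\zeta)$ to the nearest point of $D_n$, and apply Beurling's estimate to this segment and its image.
We obtain $g(\zeta)=\lim_{r\searrow1}\psi^{-1}(P_a(\psi(r\zeta)))$.
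Thus $g$ depends only on $a$.

The map $g$ is continuous and monotone, with rotation number $\ta$.
So it has a unique invariant probability measure $\mu$, and $\mu$ has no atoms.
The invariant measures of the $g_n$ converge to $\mu$.
Hence any limit of $\al_n(c_n)$ is the $\mu$-measure of the arc from $\lim\psi_n^{-1}(1)$ to $\lim\psi_n^{-1}(c_n)$.
It remains to show that each endpoint has finitely many possible values.

A critical point of $P_n$ lies on the boundary of the quasidisk from Theorem \ref{t:DLZ}.
So it is the initial point of an arc $\gamma_n$, parameterized by length $u\in[0,1]$, with $\mathrm{dist}(\gamma_n(u),D_n)\ge u/K'$.
Here $K'$ is absolute.
A limit arc $\gamma$ has the same property relative to $H(a)$.
By Beurling's estimate, the endpoint in question is the landing point of $\psi^{-1}\circ\gamma$.
Among sufficiently many such arcs with a common initial point, some two satisfy $|\gamma(u)-\gamma'(u)|<u/K'$ for arbitrarily small $u$.
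These two give the same landing point.
\end{proof}

\begin{thm}\label{t:alpha}
The maps $\al_n$ are equicontinuous at every point of $\C^*$.
\end{thm}

\begin{proof}
Off $\Zc$, this is Lemma \ref{l:sep} together with the symmetry.
Let $c_n\to a\in\Zc$.
By the same lemma, moving $c_n$ to the nearest point of $\Zc_n$ changes $\al_n(c_n)$ by $o(1)$.
So, by Lemma \ref{l:fin}, the $\al_n$-image of a small disk around $a$ lies near a finite set, for large $n$.
Being connected, this image is small.
\end{proof}

We pass to a subsequence and set $\al=\lim\al_n$.
Then $\al(\Zc)=\T$, and $\al=-j\ta$ on $\Bc_\jb$ whenever $\jb$ starts with $j$.

\section{Stability}\label{s:stab}

\subsection{Nice wedges}
An arc $I=(s,s')$ is \emph{nice} if $\ol I\cap\Sigma=\emptyset$, and $s,s'$ are strictly preperiodic and never return to $\ol I$.

Every compact subset of $I_\jb$ lies in a nice arc of the following form, which we call \emph{based at $\jb$}.
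Choose large $i,i'$ such that $I_{(\jb,i)}$ and $I_{(\jb,i')}$ are near the two ends of $I_\jb$.
Choose a still larger $k$ with $I_{(\jb,k)}$ still closer to an end.
Let $s$ and $s'$ have the addresses $(\jb,i,k,k,\dots)$ and $(\jb,i',k,k,\dots)$.
Doubling lowers the first entry of an address by one, or deletes it if it is $0$.
So a forward image of $s$ or $s'$ lies in $I_\jb$ only if $\jb$ is primary and the image has address $(\jb,k,k,\dots)$.
That angle is outside $\ol I$.

For a nice arc, put $U_n=Y_n\cap\{G_n<1\}$ and $\Uc_n=F_n^{-1}(U_n)$.
These are Jordan domains, and the orbit of $\d U_n$ never enters $U_n$.
Let $\Uc\subset\Oc$ be the component of $\C\sm\lim\d\Uc_n$ that contains the escaping parameters with $t(c)\in I$ and $G_c(c)<1$.
We will use the following criterion:
\begin{equation}\label{e:crit}
\parbox{0.8\textwidth}{a point of $\lim\Uc_n\sm\lim\d\Uc_n$ that is a limit of escaping parameters belongs to $\Uc$.}
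\end{equation}

Let $E_n$ be the set of points whose $Q_n$-orbits avoid $U_n$.
Its complementary components are univalent pullbacks of $U_n$, called \emph{holes}.
If the orbit of $y\in E_n$ avoids $Y_n$, the \emph{cell} of $y$ is $\{y\}$.
Otherwise $y$ lies in a pullback of $Y_n$ under the first entry map, and its cell is the equipotential arc through $y$ across this pullback.
Cells have bounded hyperbolic length in $\C\sm K(Q_n)$, so cells close to $K(Q_n)$ are small.

\begin{lem}\label{l:shrink}
The diameters of the $Q_n^k$-pullbacks of $U_n$ tend to $0$ as $k,n\to\infty$.
\end{lem}

\begin{proof}
There is no disk $D$ on which $Q_n^{k_n}$ is injective and omits $\Delta_n$ along a subsequence with $k_n\to\infty$.
Indeed, $D$ contains a smaller disk that lies in the basin of infinity of $Q$ or in an iterated preimage of $\Delta$.
In the first case injectivity fails, and in the second the image lies in $\Delta_n$.

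By Theorem \ref{t:DLi}, it follows that bubbles of large generation are uniformly small.
The curve $\d U_n$ crosses at most one primary bubble.
By Lemma \ref{l:hog} and Proposition \ref{p:rays}, the rest of the curve converges to a continuum that is disjoint from $H$ and does not separate $H$ from $\infty$.
On a Jordan neighborhood of this continuum, all inverse branches of $Q_n^k$ are univalent.
They shrink by the first paragraph and the Koebe theorem.
\end{proof}

\subsection{The motion of $E_n$}

\begin{thm}\label{t:motion}
Let $I$ be nice and $n$ large.
There are embeddings $h_c:E_n\to\C$, holomorphic in $c\in\Uc_n$, with $h_c\circ Q_n=P_{n,c}\circ h_c$ on $E_n\sm Y_n$, such that:
\begin{enumerate}
\item $h_c$ and $h_c^{-1}$ are equicontinuous on bounded sets, uniformly in large $n$ and in $c$ from a compact subset of $\Uc$.
\item Let $N\ge1$, and suppose that $c$ lies in no closed wake of period less than $N$.
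Put $y=Q_n^N(F_n(c))$.
Then $P_{n,c}^N(c)\in h_c(E_n)$ if and only if $y\in E_n$.
In this case $P_{n,c}^N(c)=h_c(y')$ for some $y'$ in the cell of $y$.
\end{enumerate}
The assumption on wakes is automatic if $y\in E_n$ and $G_n(y)<2^{-N}$.
\end{thm}

\begin{proof}
We omit $n$ from the notation of dynamical objects.
If the doubling orbit of $u$ avoids $I$, then $m_c^{-1}(u)$ is a single angle, the same for all escaping $c$ with $t(c)\in I$.
Extend this correspondence affinely over the gaps to a circle homeomorphism $\nu$.
Let $h_c$ take the point of $E$ with angle $u$ and potential $G>0$ to the point with angle $\nu(u)$ and potential $G^{1/\kappa}$.
This is well defined.
Indeed, if $u$ first enters $I$ at time $k$, then the ray of angle $\nu(u)$ is smooth down to potential $3^{-k}$, since $G_c(c)<1$.

If $x\in E$ lies in a closed bubble or in $\ol\Delta$, let $h_c(x)$ be the endpoint of the legal arc matching $[0,x]$.
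This arc is built from finitely many pullbacks of $\iota_c$.
The construction can fail only if $c$ lies on a forward image of the arc.
Then $c\in\Pc_n$, and $F_n(c)$ lies on a forward image of $[0,x]$.
But these images avoid $Y$, whereas $F_n(c)\in Y$.

Fix an escaping $c_0\in\Uc$.
The quadratic-like restriction of $P_{c_0}$ around $0$ is hybrid equivalent to $Q$.
The inverse straightening $\sigma$ is quasiconformal uniformly in $n$, and agrees with $h_{c_0}$ on bubbles.
Take a fundamental annulus of $Q$ bounded by two low equipotentials.
It meets finitely many holes, and $h_{c_0}$ preserves cyclic order.
So $h_{c_0}$ extends to a homeomorphism between fundamental annuli that is equivariant on the boundary.
Pulling back gives a conjugacy near $K(Q)$, defined off $K(Q)$, which agrees with $h_{c_0}$ on $E$.
Two such conjugacies of a quadratic-like map are at bounded hyperbolic distance \cite[Chapter I, Lemma 1]{DH2}.
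The bound is uniform in $n$, because the data on the fundamental annuli converge.

Hence $|h_{c_0}(y)-\sigma(y)|\to0$ uniformly as $G(y)\to0$.
So $h_{c_0}$ extends by $\sigma$ to an embedding of $E$, and (1) holds at $c_0$.
The $\la$-lemma \cite{MSS} extends the motion to all of $E$ and gives (1) in general.

For escaping $c$, claim (2) follows from \eqref{e:F}, since $m_c$ takes the angle of $P_c^N(c)$ to $2^Nt(c)$.
If $c\in\Cc_n$ lies in a wake of period at least $N$, then both conditions fail.
Indeed, $y$ is periodic and its orbit meets $U$, while $P_c^N(c)$ is separated from $h_c(E\cap K(Q))$.
Let $c\in\Pc_n$.
Since $\eta_c\circ h_c=\mathrm{id}$ on $E\cap K(Q)$, the equality $P_c^N(c)=h_c(x)$ implies $y=x$.
The converse holds for $y$ in a closed bubble by Theorem \ref{t:bt}.
It extends to all $y\in E\cap K(Q)$ by continuity along legal arcs.

Finally, suppose that $c$ is in a closed wake of period $p$ and $y\in E$.
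The angle of $y$ enters $I$ in fewer than $p$ steps, so $G(y)>2^{-p}$.
This proves the last claim.
\end{proof}

\section{The parameter maps $F$ and $\Phi_\la$}\label{s:par}

Let $\Gamma$ be the limit of the graphs of the $F_n$, and put $\Fc_w=\{a:(a,w)\in\Gamma\}$.
Over escaping parameters, $\Gamma$ is the graph of \eqref{e:F}.
For $w\in K(Q)\sm H$, the compact set $\Fc_w\subset\Cc$ meets $\lim\Pc_n\subset\Pc$.
For $w\in J(Q)$, it contains a limit of escaping parameters.

\emph{For $w\notin H$, the set $\Fc_w$ is connected.}
Otherwise, some compact set disjoint from $\Fc_w$ would separate two of its points.
The $F_n$-images of this compact set would avoid a small disk $D$ around $w$.
But $F_n^{-1}(D)$ is connected by Lemma \ref{l:mono}.

Say that $F_n$ \emph{converges to $w$ at $a$} if $F_n(c_n)\to w$ for all $c_n\to a$.
Call $w$ \emph{regular} if $\Fc_w\subset\Oc$, the maps $F_n$ converge to $w$ at every point of $\Fc_w$, and $\Fc_w\cap\Pc$ is a single point.

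\subsection{Non-recurrent points}

\begin{lem}\label{l:local}
Let $I$ be nice, $w\in K(Q)$, and $a\in\Fc_w\cap\Uc$.
Suppose that the orbit of $x=Q^N(w)$ avoids $\lim U_n$, for some $N\ge1$.
Then $a$ is isolated in $\Fc_w$, and $F_n$ converges to $w$ at $a$.
If $w\notin H$, then $w$ is regular.
\end{lem}

\begin{proof}
By Lemma \ref{l:shrink}, holes that come close to $x$ are small, uniformly in large $n$.
So there are $x_n\in E_n$ tending to $x$.
Along a subsequence, $P_{n,c}^N(c)-h_c(x_n)$ converges to a holomorphic function $f$ on $\Uc$.
It does not vanish at escaping parameters, so its zeros are isolated.
Write $\xi_n=Q_n^N\circ F_n$.
By Theorem \ref{t:motion}, if $c_n\to b\in\Uc\cap\Cc$ and $\xi_n(c_n)\in E_n$, then
\begin{equation}\label{e:key}
\xi_n(c_n)\to x\quad\Longleftrightarrow\quad f(b)=0 .
\end{equation}

Let $b\in\Uc\cap\d\Fc_w$.
Take $c_n\to b$ with $F_n(c_n)\to w$, and take $b'\notin\Fc_w$ near $b$.
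The curves $\xi_n([c_n,b'])$ start near $x$, and their diameters are bounded below.
So they meet $E_n$ at points tending to $x$.
By \eqref{e:key}, the function $f$ has a zero on $[b,b']$.
Letting $b'\to b$, we get $f(b)=0$.
Thus $\Fc_w\cap\Uc$ has discrete boundary in $\Uc$ and omits an open set.
So it is discrete, and $f(a)=0$.

Suppose that $c_n,c_n'\to a$ with $F_n(c_n)\to w$ and $F_n(c_n')\not\to w$.
The curves $\xi_n([c_n,c_n'])$ leave a fixed disk around $x$, for infinitely many $n$.
So they meet $E_n$ at a definite distance from $x$, contrary to \eqref{e:key}.
The last claim follows from the connectedness of $\Fc_w$.
\end{proof}

\begin{prop}\label{p:hoglet}
If $\jb$ is not primary, then every $w\in H_\jb$ other than the root is regular.
\end{prop}

\begin{proof}
Let $g$ be the generation of $\jb$.
Take $w_n\in B_{\jb,n}$ tending to $w$, and let $a$ be a limit of $F_n^{-1}(w_n)$.
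Then $a\in\Oc$ by Lemma \ref{l:inO}, and \eqref{e:cap} gives
\begin{equation}\label{e:lim}
P_a^g(a)=\iota_a(Q^g(w)).
\end{equation}
If $w$ is in the Fatou set, then the maps $F_n^{-1}$ are univalent near $w$.
Their limits are non-constant by \eqref{e:lim}, hence univalent, and $w$ is regular.

Let $w\in J(Q)$.
We claim that $a\in\d\Cc$.
Otherwise, the family is $J$-stable near $a$, and $0$ is its only neutral cycle there.
The orbit of $\iota_c(Q^g(w))$ stays in $\d H(c)$.
So it neither enters $\Delta(c)\subset H(c)$ nor tends to an attracting cycle, and therefore lies in $J(P_c)$.
By stability, \eqref{e:lim} holds near $a$, hence on all of $\Oc$.
This is false for escaping parameters.

Let $\jb'$ be the parent of $\jb$.
If $a\in\Bc_{\jb'}$, then $P_a^{g-1}(a)=1$ by Lemma \ref{l:count}, and $w$ is the root by \eqref{e:lim}.
So $a\notin\Bc_{\jb'}$.
Choose a nice arc $I\supset\ol{I_\jb}$ based at $\jb'$.
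If the entries $i,i'$ in its construction are large, then $a\notin\lim\d\Uc_n$, by Lemma \ref{l:count} and Proposition \ref{p:rays}.
By \eqref{e:crit}, we have $a\in\Uc$.
The set $\lim U_n$ meets $H$ at most in a primary root, which the orbit of $w$ visits at most once.
Hence Lemma \ref{l:local} applies with $N$ large.
\end{proof}

Every point $w\in K(Q)\sm C_1$ not covered by Proposition \ref{p:hoglet} lies in no hoglet.
By Lemma \ref{l:angle}, it has a unique angle $t$, and $t\notin\Sigma_2$.
We keep this notation until the end of Section \ref{ss:per}.

\begin{prop}\label{p:nonrec}
If $t$ is not recurrent under doubling, then $w$ is regular.
\end{prop}

\begin{proof}
There is an address $\jb$ of depth at least three such that $t\in I_\jb$ and the orbit of $t$ eventually avoids $I_\jb$.
If $t$ falls into $\Sigma$, any such $I_\jb$ will do; otherwise take a deep one.
Let $a\in\Fc_w$ be a limit of escaping parameters.
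By Proposition \ref{p:hoglet}, it lies in no $\Bc_{\jb'}$ of depth at least three.
Choose a nice arc $I=(s,s')\ni t$ based at $\jb$ with $a_s,a_{s'}\ne a$.
Then $a\in\Uc$ by Lemma \ref{l:angle} and \eqref{e:crit}.
By Lemma \ref{l:angle} again, Lemma \ref{l:local} applies.
\end{proof}

\subsection{Recurrent points}
Let $t$ be recurrent, possibly periodic.
Choose a nice arc $I\ni t$ based at an address $\jb$ of depth at least three.
Let $0=k_0<k_1<\cdots$ be the times at which the orbit of $t$ visits $I$.
Let $I^d\ni t$ be the pullback of $I$ of order $k_d$.
These arcs are nice, and we mark the associated objects with the superscript $d$.

By Lemmas \ref{l:angle} and \ref{l:shrink}, the sets $\lim_nU_n^d$ are neighborhoods of $w$ that shrink to $w$.
By Lemma \ref{l:count} and Proposition \ref{p:rays}, a given $a\in\Fc_w$ is not in $\lim_n\d\Uc_n^d$ for large $d$.
Hence $F_n$ converges to $w$ at $a$.
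It follows that the continuum $\Fc_w$ avoids $\lim_n\d\Uc_n^d$ for every $d$.
By \eqref{e:crit}, it lies in every $\Uc^d$.
It remains to show that $\Fc_w\cap\Pc$ is a point.

\begin{prop}\label{p:rec}
If $t$ is recurrent and not periodic, then $\Fc_w$ is a point.
\end{prop}

\begin{proof}
We run the argument of Yoccoz for $\ta_n$ and check that its estimates do not depend on $n$.

A forward image of $H_\jb$ can be its parent only if all entries of $\jb$ after the first are equal.
As $t$ is not eventually periodic, we can choose $\jb$ for which this fails.
By the construction of $I$, the forward images of the hoglets along $\lim\d Y_n$ are then neither equal nor adjacent to those hoglets.
So $\lim\d U_n$ is disjoint from each of its forward images.

Fix a large $n$, and put $b=F_n^{-1}(z_{t,n})$ and $P=P_{n,b}$.
For $c\in\Uc_n$, let $V(c)\ni c$ be the Jordan domain bounded by $h_c(\d U_n)$.
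The first return map to $V(c)$ has a single critical point, and its domains are compactly contained in $V(c)$.
Let $V_d\ni b$ be the $P^{k_d}$-pullback of $V(b)$, and put $A_d=V_d\sm\ol{V_{d+1}}$.
By Theorem \ref{t:motion}(1), the distance from $\d V_0$ to $P^{k_1}(\d V_0)$ is bounded below independently of $n$.
Hence so are the distance from $\d V_0$ to $\d V_1$ and the modulus of $A_0$.

We have $P^k(b)\in V_d$ if and only if $2^kt\in I^d$.
In one direction, $\eta_b^{-1}(U_n^d)$ is connected, contains $b$, and is mapped into $V(b)$ by $P^{k_d}$.
In the other, points of $V_d$ visit the same holes as $b$ for $d$ returns, and this itinerary determines $I^d$.
So the critical tableau is independent of $n$, recurrent, and not periodic.
Call $A_d$ a \emph{descendant} if $P^{k_d}:A_d\to A_0$ is an unbranched covering.
By the tableau lemma \cite{BrH}, \cite[Lemma 1.3]{Mi}, the reciprocals of the degrees of the descendants have infinite sum.

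Let $\Xc_0=\Uc_n$.
Let $\Xc_d\ni b$ be the component of $\{c\in\Xc_{d-1}:P_{n,c}^{k_d}(c)\in V(c)\}$.
By Theorem \ref{t:motion}(2), for each $d$ there is a disk $D_d$ around $w$ such that
\begin{equation}\label{e:sand}
F_n^{-1}(D_d)\subset\Xc_d\subset\Uc_n^d
\end{equation}
for all large $n$.
Indeed, for small $D_d$, the connected set on the left misses the wakes of period at most $k_d$.
On it, the first $k_d$ iterates of $c$ avoid $\d V(c)$.
On $\d\Uc_n^d$, the $k_d$-th iterate lies on $\d V(c)$ or has potential $1$.

By \eqref{e:sand}, the disk $\Xc_1$ contains a fixed neighborhood of $\Fc_w$, while $\Xc_d$ is close to $\Fc_w$ for large $d$.
So there is $d_0$ such that the hyperbolic diameter of $\Xc_{d_0}$ in $\Xc_1$ is bounded independently of $n$.
The motion of $\d A_0$ over $\Xc_1$ extends to $A_0$ by S{\l}odkowski's theorem.
Over $\Xc_{d_0}$, it is $K$-quasiconformal with $K$ independent of $n$.

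For a descendant $A_d$, this motion lifts to a motion of $P(A_d)$ over $\Xc_d$.
Following the critical value through the lifted motion maps $\Xc_d\sm\ol{\Xc_{d+1}}$ homeomorphically onto $P(A_d)$, with the same bound on dilatation.
This is the standard phase-parameter relation, see \cite{Ro00,Ly}.
Hence, for descendants with $d\ge d_0$,
$$
\operatorname{mod}(\Xc_d\sm\ol{\Xc_{d+1}})\ge K^{-1}\operatorname{mod}A_d .
$$
By the Gr\"otzsch inequality, $\limsup_n\operatorname{diam}\Xc_d\to0$ as $d\to\infty$.
By \eqref{e:sand}, the set $\Fc_w$ is a point.
\end{proof}

\subsection{Periodic points}\label{ss:per}

\begin{prop}\label{p:per}
If $t$ is periodic, then $\Fc_w\cap\Pc$ is the root of the wake of angle $t$.
\end{prop}

\begin{proof}
Let $q$ be a large multiple of the period.
Renumber the arcs so that $I^d$ is the pullback of $I$ of order $dq$.
Then the sets $\lim_n\d Y_n^d$ are pairwise disjoint.

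Fix $a\in\Fc_w$, and put $\gamma_d=h_a(\d Y_n^d)$.
This curve consists of two dynamic rays and an arc in the filled Julia set.
As $d\to\infty$, the angles of the rays tend at the rate $3^{-dq}$ to the two periodic angles $\vartheta_\pm$ associated with the wake.
The strip between $\gamma_d$ and $\gamma_{d+2}$ is mapped conformally by $P_{n,a}^{dq}$ onto the strip between $\gamma_0$ and $\gamma_2$.
So, by Theorem \ref{t:motion}(1), the part of $\gamma_{d+1}$ below potential $3^{-dq}$ has uniformly bounded hyperbolic diameter in its strip.

Let $n\to\infty$ and then $d\to\infty$.
In the basin of infinity of $P_a$, the endpoints of this part are at bounded hyperbolic distance from the boundary of the strip and from the rays of angles $\vartheta_\pm$.
The corresponding Euclidean distances therefore tend to $0$, and so does the diameter of the part.
Hence the rays of angles $\vartheta_\pm$ land together.

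By Theorem \ref{t:wakes}, either $a$ is in a wake, or the landing point is parabolic.
The latter happens for only finitely many parameters.
The continuum $\Fc_w$ contains the root of the wake of angle $t$.
It contains no root of a wake of angle $t'\ne t$, since that root lies in $\Fc_{z_{t'}}$ and $z_{t'}\ne w$.
So $\Fc_w$ misses the other wakes, and all but finitely many of its points are in the closed wake of angle $t$.
Being connected, it lies in this closed wake, which meets $\Pc$ at most in the root.
\end{proof}

We have shown that every $w\in K(Q)\sm C_1$ is regular.
Define $F(a)=F(1/a)=w$ if $a\in\Fc_w$ and $w\notin C_1$.
Let $F$ take all other parameters to the class of $C_1$.
As a map to $\C/C_1$, it is locally bounded and has a closed graph, so it is continuous.
It is constant on $\Zc$.
If $w\in L_j$, then points of $\Fc_w$ are limits of parameters with $\al_n=-j\ta_n$, so $\al=-j\ta$ on $\Fc_w$.
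This proves Theorem \ref{t:main} when $J(Q)$ is not locally connected.

\subsection{Primary bubbles}
Let $J(Q)$ be locally connected.
Then $H=\ol\Delta$, the hoglets are the closed bubbles, and there are no ghost points.
We must refine $F$ over each primary bubble $B=B_j$.
Let $r$ be its root, and write $\Bc=\Bc_j$ and $g=j+1$.
For $a\in\Bc\cap\Oc$, define $\chi(a)\in\ol B$ by $P_a^g(a)=\iota_a(Q^g(\chi(a)))$.

\begin{lem}\label{l:chi}
The map $\chi:\Bc\cap\Oc\to\ol B\sm\{r\}$ is a homeomorphism.
\end{lem}

\begin{proof}
Let $a\in\Bc\cap\Oc$, and let $w_n\in\ol{B_{j,n}}$ be close to $\chi(a)$.
By Hurwitz's theorem, the equation $P_{n,c}^g(c)=\iota_{n,c}(Q_n^g(w_n))$ has a solution near $a$.
Any solution in $\Oc_n$ other than $F_n^{-1}(w_n)$ lies over another closed bubble of generation at most $g$, or in a wake of period less than $g$.
There $\al_n=-i\ta_n$ with $i<j$, while $\al(a)=-j\ta$.
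So the solution near $a$ is $F_n^{-1}(w_n)$.

It follows that $\chi$ is a homeomorphism onto a relatively open set $W\subset\ol B$, and that its inverse $\psi$ is the limit of $F_n^{-1}$.
Moreover, $r\notin W$.
By Lemma \ref{l:inO}, all secondary roots on $\d B$ belong to $W$.
On $B$, a limit of the univalent maps $F_n^{-1}$ is thus non-constant.
Its image is connected, avoids $\Zc$, and meets $\Oc$.
Hence $B\subset W$.

Suppose that some $w\in\d B\sm\{r\}$ is not in $W$.
Then $\psi$ maps a crosscut of $B$ from $r$ to $w$ onto a properly embedded line, which separates the simply connected domain $\Oc$.
There are $\psi$-images of secondary roots on both sides of it.
By the proof of Lemma \ref{l:inO}, each of them is joined to $\infty$ by a connected subset of $\Oc\sm\psi(B)$.
This is a contradiction.
\end{proof}

Extend $\rho_{B_{j,n}}\circ F_n$ to the complement of $\ol\Oc_n$ by the angle of the root.
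By Lemma \ref{l:sep}, these maps are equicontinuous off $\Bc$.
Passing to a subsequence, we get a continuous limit with values in $\T\cong\d B$.
Let $\beta_j$ be this limit on $\Oc\sm\Bc$, let $\beta_j=\chi$ on $\Bc\cap\Oc$, and let $\beta_j=r$ off $\Oc$.

\begin{lem}\label{l:beta}
The map $\beta_j:\C^*\to\ol B$ is continuous.
\end{lem}

\begin{proof}
By Lemma \ref{l:sep}, the limit map has small oscillation on paths of small diameter that avoid $\Bc$.
By Lemma \ref{l:chi}, every point of $\Oc\cap\d\Bc$ has small neighborhoods in which the complement of $\Bc$ is connected.
So $\beta_j|_{\Oc\sm\Bc}$ extends continuously to $\Oc\cap\d\Bc$.

Let $r'$ be the root of $B_{(j,i)}$.
The non-degenerate continuum $\Bc_{(j,i)}$ contains $\psi(r')$.
By Lemma \ref{l:count}, it meets $\Bc$ in a finite set, and $\beta_j=r'$ on the rest of it.
So the extension agrees with $\chi$ at the dense set of points $\psi(r')$, hence everywhere.

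Finally, let $a\in\Oc\sm\Bc$ be close to $\d\Oc$.
The set $\Bc\cap\Zc$ is finite by Lemma \ref{l:count}.
So a short path in $\Oc\sm\Bc$ leads from $a$ to a point of $\d\Oc\sm\Bc$ or of $\Bc\cap\Oc$.
At its end, $\beta_j$ equals $r$, or is close to $r$ by Lemma \ref{l:chi}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
For $a\in\Oc$ previously sent to the class of $C_1$, set $F(a)=F(1/a)=\beta_j(a)$ if $\beta_j(a)$ is not the root of $B_j$.
There is at most one such $j$, because then $\al(a)=-j\ta$.
Send the remaining parameters to $*$.
The projection to $\C/C_1$ and the retractions onto the $\ol{B_j}$ together embed $\C/\ol\Delta$ in a product.
On $\ol\Oc$, their compositions with $F$ are the earlier map and the $\beta_j$.
So $F:\C^*\to\C/\ol\Delta$ is continuous.
Each $w\in\ol B\sm\{r\}$ is the image of $\psi(w)\in\Pc$.

Suppose that $w$ has another preimage in $\Oc$.
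Then the compact set $F^{-1}(w)\cap\Oc$ has a boundary point $a\notin\Bc$, and $w\in\d B$.
Take a nice arc based at $(j)$ whose wedge contains $w$.
Off $\Bc$, the map $\beta_j$ takes only two values on $\Cc\cap\lim\d\Uc_n$, and neither is $w$.
So $a\notin\lim\d\Uc_n$.

Arbitrarily near $a$, the map $F$ takes values outside $C_1$.
This is clear if $\beta_j$ is constant near $a$.
Otherwise, limits of parameter Siegel rays pass nearby, as in Lemma \ref{l:sep}.
A parameter with such a value either escapes or lies over the open sector behind a secondary root.
The preimage in $\Oc$ of that sector, truncated at potential $1$, is connected, and $\beta_j$ is constant on it.
In both cases the parameter is in $\Uc$.
Hence $a\in\Uc$.

Choose $c_n\to a$ with $F_n(c_n)\to w'$.
Then $w'\in C_1\cap\lim U_n\subset\ol B$.
By Lemma \ref{l:local}, the point $a$ is isolated in $\Fc_{w'}$.
So the $F_n$-images of a small circle around $a$ avoid a disk $D$ around $w'$.
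In $D$, join $F_n(c_n)$ to the nearest point of $\ol{B_{j,n}}\cup\ol\Delta_n$.
The preimage of this segment is connected, so it stays inside the circle.
It meets $\ol{\Bc_{j,n}}\cup\Zc_n$.
Thus $a\in\Bc\cup\Zc$, a contradiction.
\end{proof}

For $\ta$ of bounded type, our maps agree with those given by Lemma \ref{l:mono} on escaping parameters, hence on $\d\Cc$.
By \eqref{e:cap} and \eqref{e:lim}, they also agree over bubbles.
This completes the proof of the Main Theorem.

\begin{proof}[Proof of the Corollary]
By Lemmas \ref{l:crit} and \ref{l:angle}, and since hoglets shrink, the set $K(Q)\sm C$ contains the repelling periodic points.
Its forward images therefore cover $J(Q)$.
It is homeomorphic to an open subset of $\Pc_\la$.
So, if $\Pc_\la$ is locally connected, then $K(Q)$ and $J(Q)$ are locally connected too.
\end{proof}

\end{document}
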